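\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\pw}{\operatorname{pw}}
\let\le\leqslant
\let\ge\geqslant

\title{Contraction-depth vs circumference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The circumference of a matroid is the maximum size of its circuits.
Briański, Joret, and Seweryn conjectured that connected matroids of circumference $c$ have pathwidth $O(c)$.
We prove this in a stronger form: every matroid of circumference $c$ has contraction-depth at most $3c$.
The factor $3$ cannot be lowered below $2$.
The earlier bounds, which go back to a theorem of Seymour, were quadratic for both parameters.
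\end{abstract}

\maketitle

\section{Introduction}

Width and depth parameters play much the same role for matroids as they do for graphs.
Oxley's book~\cite{Oxley} covers the matroid terminology used here.
For graphs, the following strengthening of a theorem of Birmelé~\cite{B03} shows that large depth forces a long cycle.

\begin{theorem}[Briański, Joret, Majewski, Micek, Seweryn, and Sharma~\cite{TvC}]\label{thm:graphs}
The treedepth of a $2$-connected graph does not exceed the length of a longest cycle through any prescribed edge.
\end{theorem}

The \emph{circumference} of a matroid $M$ with at least one circuit is the maximum size of a circuit of $M$.
The \emph{pathwidth} $\pw(M)$ is the least $w$ for which the ground set $E$ can be ordered so that $r(A)+r(E-A)-r(E)\le w$ for every initial segment $A$.
Motivated by Theorem~\ref{thm:graphs}, Briański, Joret, and Seweryn made two conjectures about matroids. The stronger one is the following.

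\begin{conjecture}[Briański, Joret, and Seweryn~\cite{PvC}]\label{conj}
Connected matroids of circumference $c$ have pathwidth $O(c)$.
\end{conjecture}

We prove the conjecture with `contraction-depth' in place of `pathwidth'. This parameter, denoted $\cd$, is defined below.

\begin{theorem}\label{thm:main}
Let $M$ be a connected matroid with at least two elements, let $e$ be one of them, and let $k$ be a positive integer.
If every circuit containing $e$ has at most $k+1$ elements, then $\cd(M/e)\le 4k$.
As a consequence, every matroid of circumference $c$ has contraction-depth at most $3c$.
\end{theorem}

Contraction-depth is a matroid counterpart of treedepth, studied by DeVos, Kwon, and Oum~\cite{DKO}.
The empty matroid has contraction-depth $0$.
If $M$ is disconnected, then $\cd(M)$ is the maximum contraction-depth of its components.
If $M$ is connected and nonempty, then $\cd(M)=1+\min_x \cd(M/x)$, where $x$ ranges over the elements of $M$.
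Nonempty matroids satisfy $\pw(M)\le\cd(M)-1$ (Lemma~\ref{lem:easy}), so Conjecture~\ref{conj} follows.

\begin{corollary}\label{cor:pw}
Every matroid of circumference $c$ has pathwidth at most $3c-1$.
\end{corollary}

Conjecture~\ref{conj} was known for graphic matroids, by Theorem~\ref{thm:graphs}, and for cographic matroids, by the main result of~\cite{PvC}.
The latter result also gives the bound $3c-1$, which Corollary~\ref{cor:pw} thus extends to all matroids.
The earlier general bounds on pathwidth and contraction-depth were quadratic.
Seymour (see~\cite{DOO}) showed that contracting a largest circuit of a connected matroid lowers its circumference.
This yields $\cd(M)\le c(c+1)/2$, see~\cite{DOO,DKO}.
Kardoš, Král', Liebenau, and Mach~\cite{KKLM} proved the bound $c^2$ for a related parameter, now called contraction$^*$-depth.

Theorem~\ref{thm:main} and Corollary~\ref{cor:pw} are tight up to small constant factors.
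Duals of binary projective geometries have contraction-depth at least $2c-O(\sqrt c)$ (Lemma~\ref{lem:lower}), and the uniform matroid $U_{c-1,2c-2}$ has circumference $c$ and pathwidth $c-1$.
We do not know whether $3c$ can be replaced with $2c$ in Theorem~\ref{thm:main}.

The plan of our proof comes from~\cite{TvC}.
There, the problem is rooted at an edge, a vertex is removed, and each resulting block is rooted anew where it is attached.
Each removed vertex is paid for by an edge of a path growing from the root.
We contract elements instead of removing vertices, and pay for them with a growing subset of a circuit through $e$, called a stem.
The difficulty is that a matroid circuit has no cyclic order, so it is unclear in which direction a stem should grow.
We show that the components of large depth supply enough of an order, and that at each step only two directions compete.
The other components are handled by induction on $k$.
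Rooting a matroid at an element is also the approach of Lemos and Oxley~\cite{LO} to bounding its size. Arguments that retain half of a circuit are familiar from the work of Wu~\cite{Wu}.

Finally, we mention an application related to integer programming.
The \emph{dual treedepth} of a matrix is the treedepth of the graph on its rows in which two rows are adjacent if some column is nonzero in both.
Briański, Koutecký, Král', Pekárková, and Schröder~\cite{BKKPS} used the bound from~\cite{KKLM} to show that a rational matrix whose circuit vectors have $\ell_1$-norm at most $c$ is row-equivalent to a matrix with small entries and dual treedepth at most $c^2$.
Theorem~\ref{thm:main} and Lemma~\ref{lem:easy} give a linear bound on the dual treedepth, although we make no claim about finding the new matrix efficiently.

\begin{corollary}
A matrix over any field whose column matroid has circumference $c$ is row-equivalent to a matrix of dual treedepth at most $3c$.
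\end{corollary}

\section{Preliminaries}

Let $M$ be a finite matroid with ground set $E$ and rank function $r$.
We identify components with their ground sets, and write $M.F=M/(E-F)$.
We use the following standard facts~\cite{Oxley}, often without comment. Let $Y\subseteq X\subseteq E$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:comp} Every component of $M/X$ lies in a component of $M/Y$. A component of $M/Y$ that is disjoint from $X$ is a component of $M/X$.
\item\label{f:sep} A set $F\subseteq E-X$ is a union of components of $M/X$ if and only if $(M/X)|F=M.F$.
\item\label{f:dep} A set $I\subseteq E-X$ is dependent in $M/X$ if and only if some circuit of $M$ contained in $I\cup X$ meets $I$.
\end{enumerate}

A set is \emph{cyclic} if it is a union of circuits.
The \emph{nullity} of $X$ is $\nu(X)=|X|-r(X)$.
A proper subset of a cyclic set has strictly smaller nullity.
If $X$ is cyclic and $Z\subseteq E-X$, then $Z$ is a circuit of $M/X$ if and only if $X\cup Z$ is cyclic and has nullity $\nu(X)+1$.
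An \emph{ear} of $X$ is a circuit of $M/X$ that is independent in $M$.

We study cyclic sets of small nullity geometrically, an approach that goes back to Tutte~\cite{Tutte}.
For a cyclic set $T$, let $\Gamma(T)=(M|T)^*$.
This matroid is loopless, and a set $F\subseteq T$ has rank $\nu(T)-\nu(T-F)$ in it.
Its flats are the complements in $T$ of the cyclic subsets of $T$.
In particular, \emph{the circuits of $M$ contained in $T$ are the complements of the hyperplanes of $\Gamma(T)$}.
Flats of rank $1$, $2$, and $3$ are called \emph{points}, \emph{lines}, and \emph{planes}.
The points partition $T$, and every flat is a union of points.
Hence a circuit of $M$ in $T$ contains every point that it meets.
We write $xy$ and $xyz$ for the flats spanned by the points listed.

For example, let $Z$ be an ear of a circuit $C$.
Then $\Gamma(C\cup Z)$ has rank $2$, the set $Z$ is a point, and $C$ is a union of at least two points.
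The circuits in $C\cup Z$ are the complements of the points.

For $F\subseteq E$, let $d(F)=\cd(M.F)$.
By~\ref{f:sep}, if $F$ is a nonempty union of components of $M/X$, then $d(F)$ is the maximum of $d$ over these components.

\begin{lemma}\label{lem:calculus}
The function $d$ is monotone under inclusion.
Moreover, if $F$ is a union of components of $M/X$, then every $G\subseteq E$ satisfies
\[
d(G)\le |G\cap X|+\max\{d(F),\,d(G-X-F)\}.
\]
\end{lemma}
\begin{proof}
We first show that $\cd(N/x)\le\cd(N)\le\cd(N/x)+1$ for every matroid $N$ and element $x$, by induction on $|E(N)|$.
If $N$ is disconnected, apply induction to the component containing $x$.
If $N$ is connected, the second inequality holds by definition.
For the first, choose $y$ with $\cd(N)=1+\cd(N/y)$.
We may assume $y\ne x$, and then $\cd(N/x)\le1+\cd(N/x/y)\le1+\cd(N/y)$.

Thus $d$ is monotone, and $d(G)\le|G\cap X|+d(G-X)$.
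Since $M.(G-X)$ is a contraction of $M/X$, it is the direct sum of $M.(G\cap F)$ and $M.(G-X-F)$. The lemma follows.
\end{proof}

The next two lemmas justify claims from the introduction. They are not needed in Section~\ref{sec:proof}.

\begin{lemma}\label{lem:easy}
Let $M$ be a nonempty matroid. Then $\pw(M)\le\cd(M)-1$, and every matrix representing $M$ is row-equivalent to one of dual treedepth at most $\cd(M)$.
\end{lemma}
\begin{proof}
Both parts are by induction on $|E|$, and are clear if $|E|=1$.

For the first part, if $M$ is disconnected, concatenate optimal orderings of its components.
Otherwise, choose $x$ with $\cd(M)=1+\cd(M/x)$.
Placing $x$ before an optimal ordering of $M/x$ shows that $\pw(M)\le\pw(M/x)+1$.

For the second part, we may assume that the rows are linearly independent, since zero rows are isolated vertices.
If $M$ is disconnected, row operations make the matrix block diagonal up to the order of columns, with one block for each component. Apply induction to the blocks.
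Otherwise, choose $x$ as above and turn its column into a unit vector.
Deleting this column and the row of its nonzero entry leaves a matrix representing $M/x$, to which we apply induction.
The deleted row raises the dual treedepth by at most $1$.
\end{proof}

\begin{lemma}\label{lem:lower}
For $t\ge2$, the dual of the binary projective geometry of rank $t$ has circumference $2^{t-1}$ and contraction-depth at least $2^t-1-4\cdot2^{t/2}$.
\end{lemma}
\begin{proof}
The geometry has $2^t-1$ elements, and all its cocircuits have size $2^{t-1}$.
So it suffices to show that $\cd(N^*)\ge n-4\cdot2^{s/2}$ for every simple binary matroid $N$ with $n$ elements and rank $s$.
We use induction on $n$, the case $n=0$ being trivial.
If $N$ is connected, then $\cd(N^*)=1+\cd((N\backslash x)^*)$ for some $x$, and induction applies.
Otherwise $N=N_1\oplus N_2$ with $r(N_1)\ge r(N_2)\ge1$.
Then $|E(N_2)|\le 2^{s/2}$ and $r(N_1)\le s-1$, so
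\[
\cd(N^*)\ge\cd(N_1^*)\ge n-2^{s/2}-4\cdot2^{(s-1)/2}\ge n-4\cdot2^{s/2}.\qedhere
\]
\end{proof}

\section{The Proof}\label{sec:proof}

Our first lemma gives a component a new root.

\begin{lemma}\label{lem:root}
Let $M$ be a matroid, let $Y\subseteq X\subseteq E(M)$, and let $B$ be a component of $M/X$ that is not a component of $M/Y$.
Then there are an element $f\in X$ and a connected matroid $N$ on $B\cup\{f\}$ such that $N/f=M.B$ and, for every circuit $D$ of $N$ containing $f$, the set $D-f$ is a circuit of $M/X$ that is independent in $M/Y$.
\end{lemma}
\begin{proof}
By~\ref{f:sep}, we have $(M/Y)|B\ne M.B=(M/X)|B$.
Adding the elements of $X-Y$ to $Y$ one at a time, we find a set $Y'$ with $Y\subseteq Y'\subseteq X$ and an element $f\in X-Y'$ such that $N=(M/Y')|(B\cup\{f\})$ satisfies $N\backslash f\ne M.B=N/f$.
Thus $\{f\}$ is not a component of $N$.
As $N/f$ is connected, so is $N$.
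If $D$ is a circuit of $N$ containing $f$, then $D-f$ is a circuit of $N/f$, and hence of $M/X$.
It is independent in $M/Y'$, and hence in $M/Y$.
\end{proof}

We prove the first assertion of Theorem~\ref{thm:main} by induction on $k$.
From here through Lemma~\ref{lem:budget}, fix $M$, $e$, and $k$ as in the theorem, and assume that the assertion holds for all smaller positive integers.
Call a set $F$ \emph{long} if $|F|>k/2$, and \emph{deep} if $d(F)>2k$.

\begin{lemma}\label{lem:long}
Let $Y\subseteq X$, and let $B$ be a deep component of $M/X$ that is not a component of $M/Y$.
Then $B$ contains a long circuit of $M/X$ that is independent in $M/Y$.
\end{lemma}
\begin{proof}
Take $N$ and $f$ from Lemma~\ref{lem:root}, and let $D$ be a largest circuit of $N$ containing $f$.
If $|D-f|\le k/2$, then the induction hypothesis gives $d(B)=\cd(N/f)\le4|D-f|\le2k$, a contradiction.
So $D-f$ is as required.
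\end{proof}

Let $C$ be a circuit containing $e$, and let $Z$ be an ear of $C$.
The \emph{stem} of $Z$ is the point $S$ of $\Gamma(C\cup Z)$ that contains $e$.
We call $Z$ a \emph{branch} of $C$ if $C-S$ is a single point and both $Z$ and $C-S$ are long.
In this case, the circuits in $C\cup Z$ are exactly
\[
C,\qquad S\cup Z,\qquad (C-S)\cup Z.
\]
(In a graph, $S$, $C-S$, and $Z$ are the three paths of a theta subgraph.)
A component $B$ of $M/C$ is \emph{tame} if every long ear of $C$ contained in $B$ is a branch.
The list of circuits above gives the following way to recognize branches.
\begin{itemize}
\item[$(*)$] Let $B$ be a tame component of $M/C$, and let $D$ be a circuit containing $e$ with $\nu(C\cup D)=2$. If $D-C$ is long and meets $B$, then $D-C$ is a branch contained in $B$, and its stem is $D\cap C$.
\end{itemize}
Indeed, $D-C$ is a circuit of $M/C$, so it lies in $B$, and it is independent in $M$ as a proper subset of $D$.

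Two sets are \emph{comparable} if one contains the other.

\begin{lemma}\label{lem:nested}
Let $C$ be a circuit containing $e$, and let $Z$ and $Z'$ be disjoint long ears of $C$ such that $Z'$ is a circuit of $M/(C\cup Z)$.
Then their stems are comparable.
In particular, this holds for long ears in different components of $M/C$.
\end{lemma}
\begin{proof}
Let $S$ and $S'$ be the stems of $Z$ and $Z'$.
The matroid $\Gamma(C\cup Z\cup Z')$ has rank $3$.
In it, $Z$ and $Z'$ are points, and $S\cup Z'$ and $S'\cup Z$ are lines, both containing $e$.
If the stems are not comparable, there are points $x\subseteq S-S'$ and $y\subseteq S'-S$.
The line $xy$ meets $S\cup Z'$ only in $x$, and meets $S'\cup Z$ only in $y$.
Its complement is therefore a circuit containing $\{e\}\cup Z\cup Z'$, which has more than $k+1$ elements. This is a contradiction.
\end{proof}

Let $B$ be a tame component of $M/C$.
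A branch $Z\subseteq B$ with stem $S$ is \emph{extreme} if no branch in $B$ has a stem properly containing $S$, and no branch in $B$ with stem $S$ has more elements than $Z$.
In the next three lemmas, $C$, $B$, $Z$, and $S$ are as in this definition, with $Z$ extreme, and we write
\[
R=C-S\qquad\text{and}\qquad C_1=S\cup Z.
\]
The deep components of $M/(C\cup Z)$ contained in $B$ are the \emph{children} of $B$.
We first show that, for the children, the circuit $C_1$ can take over the role of $C$.

\begin{lemma}\label{lem:shift}
Every long ear $Z'$ of $C\cup Z$ contained in $B$ is a branch of $C_1$, and its stem is comparable with $S$.
\end{lemma}
\begin{proof}
Let $T=C\cup Z\cup Z'$.
Unless stated otherwise, points and lines are those of $\Gamma(T)$, which has rank $3$.
The set $Z'$ is a point, and $S\cup Z'$, $R\cup Z'$, and $Z\cup Z'$ are lines.

Suppose first that $Z$ is a point.
Then $C\cup Z'$ is cyclic of nullity $2$, so $Z'$ is an ear of $C$.
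As $B$ is tame, it is a branch of $C$, say with stem $S'$.
Since $Z$ is extreme, Lemma~\ref{lem:nested} gives $S'\subseteq S$.
Thus the circuit $S'\cup Z'$ lies in $C_1\cup Z'$.
It follows that $Z'$ is an ear of $C_1$, and that $C_1-S'$ is a point of $\Gamma(C_1\cup Z')$.
This point contains $Z$, so it is long.
Moreover, $S'$ is a point of $\Gamma(T)$, being the intersection of the lines $S\cup Z'$ and $S'\cup Z$.
So every circuit in $T$ avoiding $e$ avoids $S'$, and therefore $S'$ is also a point of $\Gamma(C_1\cup Z')$.
Hence $Z'$ is a branch of $C_1$ with stem $S'$.

Now suppose that $Z$ contains distinct points $x$ and $x'$.
We claim that $R$ is a point.
Otherwise it contains distinct points $y$ and $y'$.
Call a pair in $\{x,x'\}\times\{y,y'\}$ \emph{bad} if the line it spans contains $e$.
A line through $e$ contains at most one point of $Z$ and at most one point of $R$, so no two bad pairs share a point.
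After swapping $y$ and $y'$ if necessary, neither $(x,y)$ nor $(x',y')$ is bad.
The complements of $xy$ and $x'y'$ are then circuits that both contain $\{e\}\cup Z'$ and together cover $Z\cup R$.
One of them has at least
\[
1+|Z'|+\tfrac12(|Z|+|R|)>k+1
\]
elements, a contradiction.
So $R$ is a point, which means that $Z'$ is an ear of $C_1$.

The set $S$ is a point as well.
Otherwise it contains a point $s$ with $e\notin s$.
The lines $sx$ and $sx'$ are distinct, so one of them avoids the point $R$.
That line meets $S\cup Z'$ only in $s$.
Its complement is a circuit containing $\{e\}\cup R\cup Z'$, which is again too large.

Consequently, the stem of $Z'$ as an ear of $C_1$ contains $S$.
Let $P\subseteq C_1$ be any other point of $\Gamma(C_1\cup Z')$, so that $P\subseteq Z$.
Consider the circuit $D=(C_1-P)\cup Z'$.
The set $C\cup D=T-P$ is cyclic and lies strictly between $C$ and $T$, so it has nullity $2$.
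By $(*)$, the set $(Z-P)\cup Z'$ is a branch of $C$ in $B$ with stem $S$.
As $Z$ is extreme, $|P|\ge|Z'|>k/2$.
Since $|C_1-e|\le k$, there is only one such point $P$.
Hence $Z'$ is a branch of $C_1$.
\end{proof}

\begin{lemma}\label{lem:children}
Every child $B'$ of $B$ is a tame component of $M/C_1$, and contains a branch of $C_1$ whose stem properly contains $S$.
\end{lemma}
\begin{proof}
If $B'$ is not a component of $M/C_1$, then by Lemma~\ref{lem:long} it contains a long ear of $C\cup Z$ that is independent in $M/C_1$.
This contradicts Lemma~\ref{lem:shift}.
So $B'$ is a component of both $M/C_1$ and $M/(C\cup Z)$.
By~\ref{f:sep}, these two matroids have the same circuits in $B'$, so $B'$ is tame by Lemma~\ref{lem:shift}.

As $B'$ is a proper subset of $B$, it is not a component of $M/C$.
By~\ref{f:comp}, it is not a component of $M/S$ either.
Lemma~\ref{lem:long} gives a long ear $Z'\subseteq B'$ of $C\cup Z$ that is independent in $M/S$.
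By Lemma~\ref{lem:shift}, it is a branch of $C_1$ whose stem $S'$ is comparable with $S$.
Since $S'\cup Z'$ is a circuit, \ref{f:dep} shows that $S'\not\subseteq S$.
\end{proof}

The next lemma says that contracting such a stem disconnects the rest of $C_1$ from everything outside $B$.

\begin{lemma}\label{lem:separate}
Let $Z'$ be a branch of $C_1$ contained in a child $B'$ of $B$, and suppose that its stem $S'$ properly contains $S$.
Then the component of $M/S'$ containing the circuit $C_1-S'$ is a subset of $B$.
\end{lemma}
\begin{proof}
Let $A=S'-S$, $P=C_1-S'$, and $M'=M/S'$.
Thus $Z$ is the disjoint union of the nonempty set $A$ and the long set $P$.
If the component of $M'$ containing $P$ avoids $R$, then it is a component of $M'/R=M/(C\cup A)$, and so it lies in $B$ by~\ref{f:comp}.
We may therefore suppose that some circuit $D$ of $M'$ meets both $P$ and $R$, and we seek a contradiction.
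Choose $D$ so that $J=D-(P\cup R)$ is as small as possible.

The set $R$ is dependent in $M'$ and is a circuit of $M'/P=M/C_1$.
So the only circuit of $M'$ in $P\cup R$ that meets $R$ is $R$ itself.
Hence $J\ne\emptyset$.

We claim that every circuit $D_0\subseteq J\cup P\cup R$ of $M'$ that meets $J$ also meets both $P$ and $R$.
Suppose that $D_0$ avoids $R$; the argument for $P$ is the same.
Choose $g\in D_0\cap J$ and $h\in D\cap R$.
Strong circuit elimination gives a circuit $D_1\subseteq(D\cup D_0)-g$ of $M'$ containing $h$.
As $D_1\not\subseteq D$, it contains an element of $D_0-D\subseteq P$.
So $D_1$ contradicts the choice of $D$, which proves the claim.
By the choice of $D$, every such circuit $D_0$ also contains all of $J$.
By~\ref{f:dep}, we conclude that
\begin{equation}\label{eq:J}
\begin{gathered}
\text{$J$ is a circuit of $M/(C\cup Z)$, and}\\
\text{$J$ is independent in both $M/C_1$ and $M/(C\cup A)$.}
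\end{gathered}
\end{equation}

The matroids $M/C_1$ and $M/(C\cup Z)$ have the same circuits in $B'$.
Hence $J$ and $Z'$ lie in different components of $M/(C\cup Z)$.
It follows that $X=C\cup Z\cup Z'$ and $T=X\cup J$ are cyclic sets of nullity $3$ and $4$, respectively.
We now work in $\Gamma(T)$, where $J$ and $Z'$ are points.
Each of the sets
\begin{align*}
X-S&=(R\cup Z)\cup(P\cup Z'), & X-R&=C_1\cup(S'\cup Z'),\\
X-A&=C\cup(P\cup Z'), & X-P&=C\cup(S'\cup Z')
\end{align*}
is a union of two distinct circuits and a proper subset of $X$, so it has nullity $2$.
Therefore $S\cup J$, $R\cup J$, $A\cup J$, and $P\cup J$ are lines.
The complements of the circuits $P\cup Z'$ and $C$ are the planes
\[
\Pi_1=S\cup R\cup A\cup J\qquad\text{and}\qquad \Pi_2=A\cup P\cup Z'\cup J.
\]

Let $Y$ be $C_1$ or $C\cup A$.
By~\eqref{eq:J}, we have $\nu(Y\cup J)=\nu(Y)=1$.
Since $Z'$ is a circuit of $M/(C\cup Z\cup J)$, it has nullity at most $1$ in $M/(Y\cup J)$.
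So $\nu(Y\cup J\cup Z')\le2$.
The two choices of $Y$ give $\nu(T-R)\le2$ and $\nu(T-P)\le2$.
Thus each of $R$ and $P$ contains at least two points.

Take any points $u\subseteq S\cup A$, $x\subseteq P$, and $y\subseteq R$.
The points $u,y,J$ span $\Pi_1$, which avoids $x$, so $u,x,y,J$ are independent.
Hence $uxy$ is a plane avoiding $J$.
In particular, it contains at most one point of each line through $J$.
We distinguish two cases.

\smallskip
\emph{Case 1: $S$ contains a point $s$ with $e\notin s$.}
Fix distinct points $x,x'\subseteq P$ and distinct points $y,y'\subseteq R$.
Together with $s$, the four pairs in $\{x,x'\}\times\{y,y'\}$ span four distinct planes, all avoiding $e$.
Call a pair \emph{bad} if its plane contains $Z'$.
The points $s,x,Z'$ are independent, since $\Pi_2$ contains $x$ and $Z'$ but not $s$.
The points $s,y,Z'$ are independent, since $\Pi_1$ contains $s$ and $y$ but not $Z'$.
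The same holds for $x'$ and $y'$.
Three independent points lie in only one plane, so no two bad pairs share a point.
After swapping $y$ and $y'$ if necessary, neither $(x,y)$ nor $(x',y')$ is bad.
The complements of $sxy$ and $sx'y'$ are circuits that both contain $\{e\}\cup Z'$ and together cover $P\cup R$.
One of them has at least $1+|Z'|+\frac12(|P|+|R|)>k+1$ elements, a contradiction.

\smallskip
\emph{Case 2: $S$ is a point.}
Fix a point $a\subseteq A$.
The line spanned by $a$ and $S$ contains at most one point of $R$, so we can choose a point $y\subseteq R$ outside it.
Similarly, choose a point $x\subseteq P$ outside the line spanned by $a$ and $Z'$.
The plane $axy$ meets $\Pi_1$ in the line $ay$, which avoids $S$.
It meets $\Pi_2$ in the line $ax$, which avoids $Z'$.
So its complement $D'$ is a circuit containing $S\cup Z'\cup(R-y)$.
Moreover, $C\cup D'=T-ax$ has nullity $2$.
By $(*)$, the set $D'-C$ is a branch of $C$ in $B$ whose stem contains $S\cup(R-y)$.
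As $R-y\ne\emptyset$, this contradicts the assumption that $Z$ is extreme.
\end{proof}

We can now do the accounting, in which each element added to the stem pays for two contractions.
For a subset $S$ of a circuit containing $e$, let
\[
\beta(S)=2k+2(k+1-|S|).
\]
Note that $\beta(S)\ge2k$.

\begin{lemma}\label{lem:budget}
Let $C$ be a circuit, let $e\in S\subseteq C$, and let $K$ be a component of $M/S$.
Suppose that every deep component of $M/C$ contained in $K$ is tame and contains a branch of $C$ whose stem contains $S$.
Then $d(K)\le\beta(S)$.
\end{lemma}
\begin{proof}
We use induction on $|K|$.
The set $K-C$ is a union of components of $M/C$.
If none of them is deep, then $d(K)\le|C-S|+2k\le\beta(S)$ by Lemma~\ref{lem:calculus}.

Otherwise, choose in each deep one an extreme branch whose stem contains $S$.
By Lemma~\ref{lem:nested}, the chosen stems form a chain.
Let $B$ be a component whose chosen branch $Z$ has the smallest stem $S_1$, and let $C_1=S_1\cup Z$.
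We will define sets $U_0\subseteq C$ and $U_1\subseteq C_1$, both containing $S$.
They represent the two directions in which the stem can grow.

If $B$ is the only deep component of $M/C$ in $K$, let $U_0=C$.
Otherwise, let $U_0$ be the smallest of the stems chosen in the other deep components.
We claim that $B$ is a component of $M/U_0$.
This is clear in the first case.
In the second case, every long ear of $C$ in $B$ is a branch whose stem is comparable with $U_0$, by Lemma~\ref{lem:nested}.
Since $S_1\subseteq U_0$ and $Z$ is extreme, that stem is contained in $U_0$.
So the ear is dependent in $M/U_0$, and the claim follows from Lemma~\ref{lem:long}.

Thus $F_0=K-U_0-B$ is a union of components of $M/U_0$.
Each of them is smaller than $K$ and satisfies the hypothesis of the lemma for $C$ and $U_0$.
By induction,
\begin{equation}\label{eq:F0}
d(F_0)\le\beta(U_0).
\end{equation}

Next, consider the children of $B$ with respect to $Z$.
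If there are none, let $U_1=C_1$.
Otherwise, use Lemma~\ref{lem:children} to choose in each child a branch of $C_1$ whose stem properly contains $S_1$.
These stems form a chain by Lemma~\ref{lem:nested}, and we let $U_1$ be the smallest one.
In both cases $U_1$ meets $Z$.

Let $F_1$ be the union of those components of $M/U_1$ that are contained in $B$.
Each of them is smaller than $K$, since $U_1$ meets $B$.
A deep component of $M/C_1$ contained in $B$ is disjoint from $C\cup Z$, so it is a child of $B$ by~\ref{f:comp}.
Hence, by Lemma~\ref{lem:children} and the choice of $U_1$, each component of $M/U_1$ in $F_1$ satisfies the hypothesis of the lemma for $C_1$ and $U_1$.
By induction,
\begin{equation}\label{eq:F1}
d(F_1)\le\beta(U_1).
\end{equation}

It remains to consider
\[
F_2=K-(U_0\cup U_1\cup F_0\cup F_1)=B-U_1-F_1.
\]
The set $Z-U_1=C_1-U_1$ is either empty or contained in $F_1$, by Lemma~\ref{lem:separate}.
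Every child $B'$ of $B$ is also contained in $F_1$.
To see this, recall that $B'$ is a component of $M/C_1$, so it lies in a component $K'$ of $M/U_1$.
If $K'$ avoids $C_1$, then $K'=B'\subseteq B$.
If not, then $K'$ contains the circuit $C_1-U_1$, and $K'\subseteq B$ by Lemma~\ref{lem:separate}.
Therefore $F_2$ lies in a union of components of $M/(C\cup Z)$ that are not deep, and so
\begin{equation}\label{eq:F2}
d(F_2)\le2k.
\end{equation}

We now contract the smaller of $U_0$ and $U_1$ first.
Let $u_0=|U_0-S|$ and $u_1=|U_1-S|$, and write $\{i,j\}=\{0,1\}$ with $u_i\le u_j$.
Applying Lemma~\ref{lem:calculus} twice and then \eqref{eq:F0}--\eqref{eq:F2}, we get
\begin{align*}
d(K)&\le u_i+\max\{d(F_i),\ d(K-U_i-F_i)\}\\
&\le u_i+\max\bigl\{d(F_i),\ u_j+\max\{d(F_j),d(F_2)\}\bigr\}\\
&\le\max\{u_i+\beta(U_i),\ 2u_j+\beta(U_j)\}=\beta(S).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
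We first complete the induction on $k$.
Let $C$ be a largest circuit containing $e$, and let $Z$ be a long ear of $C$.
For every point $P\subseteq C-e$ of $\Gamma(C\cup Z)$, the circuit $(C-P)\cup Z$ contains $e$, so $|P|\ge|Z|>k/2$.
There is thus only one such point, and $Z$ is a branch.
Hence all components of $M/C$ are tame.
None of them is a component of the connected matroid $M$.
So, by Lemma~\ref{lem:long} with $Y=\emptyset$, each deep one contains a branch, whose stem contains $e$ by definition.
Lemma~\ref{lem:budget} with $S=\{e\}$ now applies to every component of $M/e$, and gives $\cd(M/e)\le\beta(\{e\})=4k$.

For the second assertion, let $M$ be a matroid of circumference $c$.
By passing to components, we may assume that $M$ is connected and has at least two elements.
Let $C$ be a circuit of size $c$.
If $Z$ is an ear of $C$ and $P$ is a smallest point of $\Gamma(C\cup Z)$ contained in $C$, then $(C-P)\cup Z$ is a circuit, so $|Z|\le|P|\le c/2$.

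Let $B$ be a component of $M/C$, and apply Lemma~\ref{lem:root} with $X=C$ and $Y=\emptyset$ to obtain $N$ and $f$.
Every circuit of $N$ containing $f$ consists of $f$ and an ear of $C$, so it has at most $\lfloor c/2\rfloor+1$ elements.
By the first assertion, $d(B)=\cd(N/f)\le2c$.
Therefore $\cd(M)\le|C|+\cd(M/C)\le3c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B03}
E.~Birmelé.
Tree-width and circumference of graphs.
\emph{J. Graph Theory}, 43:24--25, 2003.

\bibitem{TvC}
M.~Briański, G.~Joret, K.~Majewski, P.~Micek, M.~T. Seweryn, and R.~Sharma.
Treedepth vs circumference.
\emph{Combinatorica}, 43, 2023. arXiv:2211.11410.

\bibitem{PvC}
M.~Briański, G.~Joret, and M.~T. Seweryn.
Pathwidth vs cocircumference.
\emph{SIAM J. Discrete Math.}, 38, 2024. arXiv:2306.03621.

\bibitem{BKKPS}
M.~Briański, M.~Koutecký, D.~Král', K.~Pekárková, and F.~Schröder.
Characterization of matrices with bounded Graver bases and depth parameters and applications to integer programming.
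arXiv:2202.05299.

\bibitem{DKO}
M.~DeVos, O.~Kwon, and S.~Oum.
Branch-depth: Generalizing tree-depth of graphs.
\emph{European J. Combin.}, 90, 2020. arXiv:1903.11988.

\bibitem{DOO}
G.~Ding, B.~Oporowski, and J.~Oxley.
On infinite antichains of matroids.
\emph{J. Combin. Theory Ser. B}, 63:21--40, 1995.

\bibitem{KKLM}
F.~Kardoš, D.~Král', A.~Liebenau, and L.~Mach.
First order convergence of matroids.
\emph{European J. Combin.}, 59:150--168, 2017.

\bibitem{LO}
M.~Lemos and J.~Oxley.
A sharp bound on the size of a connected matroid.
\emph{Trans. Amer. Math. Soc.}, 353:4039--4056, 2001.

\bibitem{Oxley}
J.~Oxley.
\emph{Matroid Theory}.
Oxford University Press, second edition, 2011.

\bibitem{Tutte}
W.~T. Tutte.
Lectures on matroids.
\emph{J. Res. Nat. Bur. Standards Sect. B}, 69:1--47, 1965.

\bibitem{Wu}
P.-L. Wu.
On large circuits in matroids.
\emph{Graphs Combin.}, 17:365--388, 2001.

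\end{thebibliography}

\end{document}
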